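\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hh}{\mathfrak h}
\newcommand{\dd}{\mathfrak d}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\arccosh}{arccosh}

\title[Sparse resonators and large periods]{Sparse resonators and large geodesic periods on arithmetic hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Michels proved that, on a compact arithmetic hyperbolic surface, every spectral window of sufficiently large bounded length contains a Hecke--Maass form whose normalized period along a given closed geodesic is at least $\exp((c+o(1))\sqrt{\log\lambda/\log\log\lambda})$, with $c=1/2$. We obtain $c=\sqrt{(\log 2)/2}=0.588\ldots$ in every window, even when the length slowly tends to zero. We obtain $c=\sqrt{\log2}=0.832\ldots$ in almost every such window, and $c=\sqrt{2\log 2}=1.177\ldots$ in every dyadic window. The same bounds hold at CM points, where the last one improves Mili\'cevi\'c's constant $1$. All results are unconditional.
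\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $B$ be an indefinite quaternion division algebra over $\Q$, and fix an isomorphism $B\otimes\R\cong M_2(\R)$. Let $R\subset B$ be an Eichler order, of any level, with reduced discriminant $q$. Write $R(n)$ for its set of elements of reduced norm $n$. Put $R^1=R(1)$, $\Gamma=R^1/\{\pm1\}$ and $X=\Gamma\backslash\hh$. For $(n,q)=1$ the Hecke operators
\[
T_n\phi(z)=n^{-1/2}\sum_{\gamma\in R^1\backslash R(n)}\phi(\gamma z)
\]
are self-adjoint and satisfy $T_mT_{m'}=\sum_{d\mid(m,m')}T_{mm'/d^2}$; see \cite[\S5.3]{Miyake}. Let $(\phi_j)$ be any orthonormal basis of $L^2(X)$ consisting of joint eigenfunctions of the Laplacian and these operators. Denote the Laplace eigenvalues by $\lambda_j=\frac14+t_j^2$, with $t_j\in[0,\infty)\cup i[0,\frac12]$, and the Hecke eigenvalues by $\lambda_j(n)$.

If $v\in R$ is nonzero and has trace zero, then $v^2=D$ is a nonsquare integer. The elements of $\R[v]$ of positive norm act on $\hh$ as translations along a geodesic $Z_v$ if $D>0$, and as rotations about a point $Z_v$ if $D<0$. Put $U_v=R^1\cap\Q(v)$ and
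\[
P_v(\phi)=\int_{U_v\backslash Z_v}\phi\quad(D>0),\qquad P_v(\phi)=\phi(Z_v)\quad(D<0).
\]
These are exactly the periods along closed geodesics and the values at CM points. We allow finite sums of them. Fix a nonempty finite list $(v_i)$ of such elements, all with the same square $D$. Let $\dd\in\{0,1\}$ be the dimension of the $Z_{v_i}$, and set
\[
P=\sum_iP_{v_i},\qquad P_j^*=\lambda_j^{\dd/4}\,|P(\phi_j)|,\qquad \LL(\lambda)=\sqrt{\frac{\log\lambda}{\log\log\lambda}}.
\]
With this normalization $P_j^*$ has mean square of order $1$.

\subsection{Previous results}
For a CM point, Iwaniec and Sarnak \cite{IS} showed that $P_j^*\gg\sqrt{\log\log\lambda_j}$ infinitely often. Using Soundararajan's resonance method \cite{Sound}, Mili\'cevi\'c \cite{Mil} improved this to
\begin{equation}\label{eq:mil}
P_j^*\ge\exp\big((1+o(1))\LL(\lambda_j)\big)\quad\text{for infinitely many }j.
\end{equation}
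For a closed geodesic, and $R$ of square-free level, Michels \cite[Theorem 1.1]{Mic} proved that for some $C>0$
\begin{equation}\label{eq:mic}
\max_{|t_j-T|\le C}P_j^*\ge\exp\big((\tfrac12+o(1))\LL(T^2)\big).
\end{equation}
He later treated forms of $\mathrm{PGL}_3$ in \cite{Mic2}. To my knowledge neither \eqref{eq:mil} nor \eqref{eq:mic} has been improved, and for geodesics no constant above $\frac12$ has been obtained even along a subsequence.

\subsection{New results}

\begin{theorem}\label{thm}
Let $0\le\eta\le1$, and let $H=H(T)$ satisfy $H=T^{\eta+o(1)}$ and $H\log T\to\infty$ as $T\to\infty$.
\begin{enumerate}
\item[(a)] If $c<\sqrt{\frac12(1+3\eta)\log2}$, then for all sufficiently large $T$,
\[
\max_{|t_j-T|\le H}P_j^*\ge\exp\big(c\,\LL(T^2)\big).
\]
\item[(b)] If $c<\sqrt{(1+\eta)\log2}$, then there is $c'>0$ such that
\[
\max_{|t_j-\nu|\le H}P_j^*\ge\exp\big(c\,\LL(T^2)\big)
\]
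for all $\nu\in[T,2T]$ outside a set of measure $O(T^{1-c'})$.
\end{enumerate}
\end{theorem}

The main special cases compare with the earlier constants as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcl}
period & spectral window & previous & new\\ \hline
geodesic & every bounded window & $1/2$ & $\sqrt{(\log2)/2}=0.5887\ldots$\\
geodesic & almost every bounded window & $1/2$ & $\sqrt{\log2}=0.8325\ldots$\\
geodesic & every dyadic window & $1/2$ & $\sqrt{2\log2}=1.1774\ldots$\\
CM point & along a subsequence & $1$ & $\sqrt{2\log2}=1.1774\ldots$
\end{tabular}
\end{center}
The large constant $C$ in \eqref{eq:mic} may also be replaced by any positive constant, or by $\log\log T/\log T$. The last line gives the same improvement for lower bounds on the sup norms $\|\phi_j\|_\infty$.

\begin{corollary}\label{cor}
Let $F$ be a real quadratic field of square-free discriminant, with quadratic character $\chi_F$. Let $N>1$ be a product of an even number of distinct primes, all inert in $F$. Then Theorem~\ref{thm} holds with the $\phi_j$ replaced by the even Maass newforms $f$ of level $\Gamma_0(N)$, and with $P_j^*$ replaced by $|L(\frac12,f)L(\frac12,f\times\chi_F)|^{1/2}$.
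\end{corollary}

For the product $L(\frac12,f)L(\frac12,f\times\chi_F)$, the constant $1$ of \cite[Corollary 1.2]{Mic} thus becomes $1.177\ldots$ in every bounded window, $1.665\ldots$ in almost every bounded window, and $2.354\ldots$ in dyadic windows.

The improvements concern the leading constant and the window. We do not obtain the extra factor $\sqrt{\log\log\log\lambda}$ in the exponent that is known for some families of $\mathrm{GL}_1$ $L$-functions \cite{BS,BT}.

\subsection{Method}
As in \cite{IS,Mil,Mic}, we compare the Selberg trace formula with a relative trace formula, both weighted by $(\sum_m a(m)\lambda_j(m))^2$. The error terms are acceptable when $(\sum_m a(m)\sqrt m)^2\le Y$, for a suitable power $Y$ of $T$. There are two new ingredients.

The first is the resonator. The earlier papers truncate a multiplicative function $f$ at $m\le\sqrt Y$. We truncate instead at
\[
m\le Yf(m)^2,
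\]
and optimize $f$ accordingly. The resulting resonator is longer and sparser. A prime $p$ now uses up $\log(p/f(p)^2)\approx2\log p-\log\log Y$ of the available $\log Y$, rather than $2\log p$. Writing $p=(\log Y)^u$, the integral that governs the square of the constant changes from
\[
\int_1^\infty\frac{du}{2u^2}=\frac12\qquad\text{to}\qquad\int_1^\infty\frac{du}{u(2u-1)}=\log2.
\]
The idea of exploiting a small support comes from the work of Aistleitner \cite{Ais} and Bondarenko--Seip \cite{BS} on the zeta function. Our weights are intermediate between those of \cite{BS} and \cite{Sound}.

The second ingredient is an estimate for the relative trace formula that is uniform in the window length, with a stronger version in mean square (Proposition~\ref{prop:rtf}). Up to factors $T^\varepsilon$, it permits $Y=T^{1/2}H^{3/2}$ in every window and $Y=TH$ in almost every window. Its pointwise case with $H\asymp1$ is essentially the estimate of \cite{Mic}.

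Implied constants may depend on $R$, on the $v_i$ and on the function $H$.

\section{A sparse resonator}\label{sec:res}

Let $\OO=R\cap\Q(v_1)$, a quadratic order. Let $\Cl$ be the finite group of invertible fractional $\OO$-ideals modulo those generated by an element of positive norm. Call a prime $p$ \emph{good} if it splits in $\Q(v_1)$ and does not divide $q\operatorname{disc}(\OO)$. Then $p\OO=\mathfrak p\bar{\mathfrak p}$, and the classes of $\mathfrak p$ and $\bar{\mathfrak p}$ are inverse to each other.

Suppose that $n$ is a product of $\omega(n)$ distinct good primes. There are $2^{\omega(n)}$ ideals of $\OO$ of norm $n$. Let $r(n)$ be the number of these that are trivial in $\Cl$. Then
\begin{equation}\label{eq:r}
0\le r(n)=\frac1{|\Cl|}\sum_{\psi\in\widehat{\Cl}}\ \prod_{p\mid n}2\operatorname{Re}\psi(\mathfrak p)\le2^{\omega(n)}.
\end{equation}
For all other $n$ put $r(n)=0$.

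\begin{proposition}\label{prop:res}
For large $Y$ there is a function $a\ge0$ with $a(1)=1$, supported on square-free $m\le Y$ coprime to $q$, such that
\begin{equation}\label{eq:l1}
\sum_ma(m)\sqrt m\le Y^{1/2+o(1)},\qquad\sum_ma(m)\le Y^{1/4+o(1)},
\end{equation}
and, writing $m\circ m'=mm'/(m,m')^2$,
\begin{equation}\label{eq:gain}
\sum_{m,m'}a(m)a(m')\frac{r(m\circ m')}{\sqrt{m\circ m'}}\ge\exp\Big(\big(\sqrt{8\log2}+o(1)\big)\LL(Y)\Big)\sum_ma(m)^2.
\end{equation}
\end{proposition}

\begin{proof}
Put $x=\log Y$ and $\vartheta=(\log x)^{-1/2}$. In this proof $p$ runs over the good primes in $(x,Y]$, and $m,m',g,n$ run over square-free products of these primes.

\emph{The weights.} Put $l_p=\log(p^2/x)$, so that $l_p>\log x$. The sum of the reciprocals of all good primes up to $y$ is $\frac12\log\log y+\text{const}+o(1)$. Partial summation therefore gives
\[
\sigma:=\sum_p\frac1{p\,l_p}=\frac1{2\log x}\Big(\int_1^{x/\log x}\frac{du}{u(2u-1)}+o(1)\Big)=\frac{\log2+o(1)}{2\log x}.
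\]
Define
\[
\Lambda=\sqrt{\frac{(1-3\vartheta)x}{\sigma}},\qquad f(m)=\prod_{p\mid m}\frac{\Lambda}{\sqrt p\,l_p},\qquad W(m)=\log\frac m{f(m)^2}=\sum_{p\mid m}W(p).
\]
Since $\Lambda^2\asymp x\log x$, we have $f(p)^2\ll1/\log x$. Also $W(p)=l_p+\log(xl_p^2/\Lambda^2)$, and $1\le xl_p^2/\Lambda^2\le l_p^2$ for large $Y$. Hence
\[
l_p\le W(p)\le l_p+2\log l_p\le(1+\vartheta)l_p .
\]
We obtain the three estimates
\begin{align}
\sum_pf(p)^2W(p)&\le(1+\vartheta)\Lambda^2\sigma\le(1-2\vartheta)x,\label{eq:p1}\\
\sum_p\frac{f(p)}{\sqrt p}&=\Lambda\sigma=\Big(\sqrt{\tfrac12\log2}+o(1)\Big)\LL(Y),\label{eq:p2}\\
\sum_p\frac{f(p)}{\sqrt p}W(p)&\le2\Lambda\sum_p\frac1p\ll x^{1/2}(\log x)^{3/2}=o(\vartheta x).\label{eq:p3}
\end{align}
By \eqref{eq:p1} we have $\sum_pf(p)^2\le x/\log x$, so
\[
V:=\sum_mf(m)^2=\prod_p(1+f(p)^2)=Y^{o(1)}.
\]

\emph{The truncation.} Set $a(m)=f(m)$ if $W(m)\le x$, and let $a$ vanish at all other positive integers. On the support of $a$ we have $m\le Yf(m)^2\le Y$, and so $a(m)\sqrt m\le\sqrt Yf(m)^2$. Summing over $m$ gives the first bound in \eqref{eq:l1}. By \eqref{eq:p2},
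\[
\sum_m\frac{a(m)}{\sqrt m}\le\prod_p\Big(1+\frac{f(p)}{\sqrt p}\Big)=Y^{o(1)}.
\]
The second bound in \eqref{eq:l1} follows from this and the first by Cauchy--Schwarz.

\emph{The lower bound.} Let $S$ be the left side of \eqref{eq:gain}. All its terms are nonnegative. Write $g=(m,m')$ and $n=m\circ m'$. Each coprime pair $(g,n)$ comes from $2^{\omega(n)}$ pairs $(m,m')$. If $W(g)\le(1-\vartheta)x$ and $W(n)\le\vartheta x$, then all these $m,m'$ lie in the support of $a$. Thus
\[
S\ge\sum_{W(n)\le\vartheta x}\frac{2^{\omega(n)}f(n)r(n)}{\sqrt n}\sum_{\substack{(g,n)=1\\W(g)\le(1-\vartheta)x}}f(g)^2.
\]
Fix $n$, and give the $g$ coprime to $n$ probabilities proportional to $f(g)^2$. The mean of $W(g)$ is at most $(1-2\vartheta)x$, by \eqref{eq:p1}. By Markov's inequality, the event $W(g)\le(1-\vartheta)x$ has probability at least $\vartheta$. So the inner sum is at least $\vartheta V\prod_{p\mid n}(1+f(p)^2)^{-1}$, and
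\[
S\ge\vartheta V\sum_{W(n)\le\vartheta x}z(n)r(n),\qquad z(n)=\prod_{p\mid n}\frac{2f(p)}{\sqrt p\,(1+f(p)^2)}.
\]
Put $\Pi=\prod_p(1+2z(p))$. For large $Y$ we have $2z(p)<1$, so \eqref{eq:r} gives
\[
\sum_nz(n)r(n)=\frac1{|\Cl|}\sum_\psi\prod_p\big(1+2z(p)\operatorname{Re}\psi(\mathfrak p)\big)\ge\frac\Pi{|\Cl|}.
\]
On the other hand, by \eqref{eq:r} and \eqref{eq:p3},
\[
\sum_{W(n)>\vartheta x}z(n)r(n)\le\frac1{\vartheta x}\sum_n2^{\omega(n)}z(n)W(n)\le\frac\Pi{\vartheta x}\sum_p2z(p)W(p)=o(\Pi).
\]
Hence $S\gg\vartheta V\Pi$. Finally $V\ge\sum_ma(m)^2$, and \eqref{eq:p2} gives
\[
\log\Pi=(4+o(1))\Lambda\sigma=\big(\sqrt{8\log2}+o(1)\big)\LL(Y).
\]
This proves \eqref{eq:gain}.
\end{proof}

\section{Test functions and the Selberg trace formula}

\subsection{Conventions}
It suffices to prove Theorem~\ref{thm} for $\eta<1$. Indeed, if $\eta=1$ we may shrink $H$ to $T^{\eta'}$ with $\eta'<1$ close to $1$. So assume $\eta<1$, fix $0<\varepsilon<(1-\eta)/4$, and put
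\[
\tau=T^{\varepsilon-1}.
\]
For large $T$ we have $\tau\le\min(1,1/H)$. From now on $T\le\nu\le2T$, $n\le T^4$ and $(n,q)=1$. We write $F_1\lessapprox F_2$ if $|F_1|\le T^{o(1)}F_2$, uniformly in $\nu$ and $n$. A quantity is \emph{negligible} if it is $O_N(T^{-N})$ for every $N$. Constants may now depend on $\varepsilon$.

Fix a nonzero real even function $w$ whose Fourier transform lies in $C_c^\infty(\R)$, and put
\[
w_+(y)=w(y)^2,\qquad w_-(y)=(1-y^2)w(y)^2.
\]
After replacing $w(y)$ by $w(A_0y)$ with $A_0$ large, we have $\int w_->0$. The functions $w_\pm$ are entire, and $w_\pm(y)\ll_N(1+|y|)^{-N}e^{A|\operatorname{Im}y|}$ for some $A>0$. Let $h$ be either of the functions
\[
h_\pm(t)=w_\pm\Big(\frac{t-\nu}H\Big)+w_\pm\Big(\frac{t+\nu}H\Big),
\]
and put $\rho=A/H$. The hypothesis $H\log T\to\infty$ says that $\rho=o(\log T)$. Hence
\begin{equation}\label{eq:rho}
e^\rho\lessapprox1,\qquad\sinh\rho\lessapprox H^{-1},\qquad\cosh\rho-1\lessapprox H^{-2}.
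\end{equation}
We have $\int_\R|h|\ll H$. Since $\eta<1$, the function $h$ is negligible on $i[-\frac12,\frac12]$. For the same reason, outside the range $T/2\le|t|\le3T$ the integral of $|h|$ against any fixed power of $1+|t|$ is negligible.

Let $\varphi_t(z,z')=P_{-1/2+it}(\cosh d(z,z'))$ be the spherical function, and let
\begin{equation}\label{eq:K}
K(z,z')=\frac1{4\pi}\int_\R h(t)\varphi_t(z,z')\,t\tanh(\pi t)\,dt.
\end{equation}
The Fourier transform $g(u)=\frac1{2\pi}\int h(t)e^{-itu}dt$ is supported in $[-\rho,\rho]$. So $K$ is smooth and vanishes for $d(z,z')>\rho$; see \cite[\S1.8]{Iw}. Applying $T_n$ to the spectral expansion of the automorphic kernel gives
\begin{equation}\label{eq:pre}
\sum_jh(t_j)\lambda_j(n)\phi_j(z)\overline{\phi_j(z')}=\frac1{\sqrt n}\sum_{\gamma\in R(n)/\pm1}K(z,\gamma z'),
\end{equation}
with absolute and uniform convergence.

\subsection{The trace formula}

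\begin{proposition}\label{prop:tf}
There is a number $M_\nu\asymp TH$, independent of $n$, such that
\[
\sum_jh(t_j)\lambda_j(n)-M_\nu\frac{\mathbf 1_{n=\square}}{\sqrt n}\lessapprox H+\frac{\sqrt n}H.
\]
\end{proposition}

\begin{proof}
Integrate \eqref{eq:pre} over the diagonal of $X\times X$. The scalar elements give the main term, with $M_\nu=\operatorname{vol}(X)K(z,z)\asymp TH$.

A nonscalar $\gamma\in R(n)$ of trace $s$ has nonsquare discriminant $\Delta=s^2-4n$, because $B$ is a division algebra. Put $\Gamma_\gamma=(R^1\cap\Q(\gamma))/\{\pm1\}$. The $R^1$-conjugacy class of $\gamma$ contributes $\frac12n^{-1/2}\int_{\Gamma_\gamma\backslash\hh}K(z,\gamma z)\,dz$. By \cite[\S\S10.5--10.6]{Iw}, this integral equals
\begin{align*}
&V(\gamma)\frac{g(\ell)}{2\sinh(\ell/2)}&&\text{if }|s|=2\sqrt n\cosh(\ell/2),\ \ell>0,\\
&\frac{V(\gamma)}{2\sin\theta}\int_\R h(t)\frac{e^{-2\theta t}}{1+e^{-2\pi t}}\,dt&&\text{if }|s|=2\sqrt n\cos\theta,\ 0<\theta\le\pi/2.
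\end{align*}
Here $V(\gamma)$ is the translation length of a generator of $\Gamma_\gamma$ in the first case, and $1/|\Gamma_\gamma|$ in the second. Both $2\sinh(\ell/2)$ and $2\sin\theta$ equal $\sqrt{|\Delta|/n}$. So in both cases the integral is $O(V(\gamma)H\sqrt{n/|\Delta|})$.

An element $\gamma$ of trace $s$ and norm $n$ corresponds to an optimal embedding into $R$ of a quadratic order whose discriminant $d$ is $\Delta$ divided by a square. By Eichler's embedding formula \cite[\S\S30.4--30.7]{Voight}, the number of $R^1$-classes of such embeddings is at most a constant, depending on $R$, times the class number of that order. The factor $V(\gamma)$ is at most a constant times the regulator if $d>0$, and at most $1$ if $d<0$. The class number formula and the bound $L(1,\chi_d)\ll\log|d|$ now give
\[
\sum_{\text{classes of trace }s}V(\gamma)\ll|\Delta|^{1/2}\log^2|\Delta|.
\]

The hyperbolic terms vanish unless $\ell\le\rho$, so only $|\Delta|\lessapprox n$ occurs. Each trace $s$ therefore contributes $\lessapprox H$. The elliptic terms with $\theta>\tau$ are negligible, since the factor multiplying $h(t)$ in their integral is at most $e^{-T^\varepsilon}$ for $|t|\ge T/2$. By \eqref{eq:rho} and $\tau\le1/H$, the remaining traces satisfy $|s|-2\sqrt n\lessapprox\sqrt nH^{-2}$. There are $\lessapprox1+\sqrt nH^{-2}$ of them.
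\end{proof}

\section{The relative trace formula}

For a function $E$ of $\nu$, write $\|E\|^2=T^{-1}\int_T^{2T}|E_\nu|^2\,d\nu$.

\begin{proposition}\label{prop:rtf}
We have
\[
\nu^{\dd}\sum_jh(t_j)\lambda_j(n)|P(\phi_j)|^2=G_\nu\frac{\kappa(n)}{\sqrt n}+TH\,E_\nu(n).
\]
Here $G_\nu\asymp TH$ is positive and independent of $n$, and $\kappa(n)\ge\kappa_0r(n)$ for a constant $\kappa_0>0$. The error term satisfies
\begin{align}
E_\nu(n)&\lessapprox n^{1/2}\tau^{1/2}H^{-3/2},\label{eq:E1}\\
\|E(n)\|&\lessapprox(\tau/H)^{1/2}+n^{1/2}\tau/H.\label{eq:E2}
\end{align}
\end{proposition}

We work in the hyperboloid model. The trace-zero subspace of $M_2(\R)$ carries the form $\ip yz=\frac12\tr(yz)$, of signature $(2,1)$. The plane $\hh$ is one sheet of $\ip zz=-1$, and $\mathrm{GL}_2^+(\R)$ acts on it by conjugation. We have $Z_v=\hh\cap v^\perp$ if $v^2>0$, and $Z_v=\hh\cap\R v$ if $v^2<0$.

If $v^2=v'^2=D$, we call $\delta=\ip v{v'}/D$ the \emph{invariant} of the pair. When $|\delta|>1$, the distance between $Z_v$ and $Z_{v'}$ is $\arccosh|\delta|$. The case $|\delta|<1$ occurs only for crossing geodesics.

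\subsection{Counting double cosets}
Let $v,v'$ be two members of the list $(v_i)$, possibly equal, and put $U=U_v$ and $U'=U_{v'}$. For $\gamma\in R(n)$, the invariant of the pair $(v,\gamma v'\gamma^{-1})$ is
\begin{equation}\label{eq:delta}
\delta(\gamma)=\frac{\tr(v\gamma v'\bar\gamma)}{2Dn}\in\frac1{2Dn}\Z.
\end{equation}
It depends only on the double coset $U\gamma U'$. The next lemma uses a decomposition of $B$ familiar from the work of Gross and Zagier \cite{GZ}.

\begin{lemma}\label{lem:count}
We have $\delta(\gamma)=\pm1$ if and only if $\gamma v'\gamma^{-1}=\pm v$. The group $(U/\pm1)\times(U'/\pm1)$ acts freely on the remaining elements of $R(n)/\pm1$. For each $\delta\ne\pm1$ with $|\delta|\le\cosh\rho$, the number of double cosets $U\gamma U'\subset R(n)$ with $\delta(\gamma)=\delta$ is $\lessapprox1$.
\end{lemma}

\begin{proof}
Put $F=\Q(v)$. The map $y\mapsto vyv'/D$ is an involution of $B$ that preserves the reduced norm. Its eigenspaces
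\[
B_\pm=\{y\in B:yv'=\pm vy\}
\]
are therefore orthogonal for the norm form. They are left $F$-vector spaces, and both are nonzero by the Skolem--Noether theorem. So each has dimension one over $F$.

Write $\gamma=\gamma_++\gamma_-$, with $\gamma_\pm\in B_\pm\cap(2D)^{-1}R$. Then $\nr\gamma_++\nr\gamma_-=n$, and \eqref{eq:delta} gives $\nr\gamma_+-\nr\gamma_-=n\delta(\gamma)$. Thus
\begin{equation}\label{eq:norms}
\nr\gamma_\pm=\tfrac12n(1\pm\delta(\gamma)).
\end{equation}
Since $B$ is a division algebra, $\delta(\gamma)=\pm1$ exactly when $\gamma_\mp=0$. This is the first assertion.

Let $\OO_F$ be the ring of integers of $F$. Fix $\beta_\pm\in B_\pm$ with $B_\pm\cap(2D)^{-1}R\subset\OO_F\beta_\pm$, and write $\gamma_\pm=y_\pm\beta_\pm$. Let $\iota:\Q(v')\to F$ be the isomorphism with $\iota(v')=v$. For $(u,u')\in U\times U'$, replacing $\gamma$ by $u\gamma u'$ multiplies $(y_+,y_-)$ by
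\begin{equation}\label{eq:units}
\big(u\,\iota(u'),\ u\,\iota(u')^{-1}\big).
\end{equation}
If $y_+y_-\neq0$ and $u\gamma u'=\pm\gamma$, it follows that $u,u'\in\{\pm1\}$. This is the second assertion.

The pairs \eqref{eq:units} form a subgroup of finite index in $\OO_F^\times\times\OO_F^\times$. Indeed, this subgroup contains $(u^2,1)$ and $(1,u^2)$ for all $u$ in $U\cap\iota(U')$, which has finite index in $\OO_F^\times$. So the pair of ideals $(y_+\OO_F,y_-\OO_F)$ determines the double coset up to $O(1)$ possibilities. By \eqref{eq:norms}, the norms of these ideals are positive integers determined by $n$ and $\delta$, of size $O(n\cosh\rho)$. The divisor bound gives the third assertion.
\end{proof}

\subsection{The orbital integrals}
Relative trace formulas for closed geodesics are treated, for example, in \cite{MMW}. We derive the orbital integrals directly, in a form suited to uniform estimates. For real $t$ put
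\[
C(t)=\int_\R(\cosh s)^{-1/2-it}ds=\sqrt\pi\,\frac{\Gamma(\frac14+\frac{it}2)}{\Gamma(\frac34+\frac{it}2)}.
\]
This function is bounded, and $|C(t)|^2\sim2\pi/|t|$ as $|t|\to\infty$. Let $y_+^{-1/2}$ denote $y^{-1/2}$ for $y>0$ and $0$ otherwise. Define
\[
J_t(\delta)=\begin{cases}\displaystyle\frac1\pi\int_\R e^{itu}\,(2|\delta|-2\cosh u)_+^{-1/2}\,du&\text{if }\dd=0,\\[3mm]
\displaystyle\frac1\pi\sum_\pm\int_\R e^{itu}\,(2\cosh u\pm2\delta)_+^{-1/2}\,du&\text{if }\dd=1.\end{cases}
\]
This is even in $t$ and in $\delta$. Below, integration over a point means evaluation.

\begin{lemma}\label{lem:orb}
Let $Z,Z'$ be two points or two geodesics, with invariant $\delta\ne\pm1$. Then
\[
\int_Z\int_{Z'}\varphi_t(z,z')\,dz'\,dz=|C(t)|^{2\dd}J_t(\delta).
\]
If $z$ lies on a geodesic $Z$, then $\int_Z\varphi_t(z,z')\,dz'=|C(t)|^2/\pi$. In both formulas the integral of $|\varphi_t|$ is bounded independently of $t\in\R$.
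\end{lemma}

\begin{proof}
For points this is Mehler's integral for the Legendre function. For geodesics, choose an orthogonal basis $e_0,e_1,e_2$ with $e_0\in\hh$ and $\ip{e_1}{e_1}=\ip{e_2}{e_2}=1$. Put $\xi_\theta=e_0+e_1\cos\theta+e_2\sin\theta$. The Poisson kernel is $|\ip z{\xi_\theta}|^{-1}$, and the addition formula for spherical functions \cite[Ch.~IV, Lemma 4.4]{Hel} reads
\begin{equation}\label{eq:add}
\varphi_t(z,z')=\frac1{2\pi}\int_0^{2\pi}|\ip z{\xi_\theta}|^{-1/2-it}\,|\ip{z'}{\xi_\theta}|^{-1/2+it}\,d\theta.
\end{equation}

Write $Z=\hh\cap v^\perp$ and $Z'=\hh\cap v'^\perp$, with $v,v'$ rescaled to be unit vectors. Parametrize $Z$ by arc length as $z(s)=f_0\cosh s+f_1\sinh s$. A null vector $\xi$ satisfies $\ip{f_0}\xi^2-\ip{f_1}\xi^2=\ip v\xi^2$. So if $\ip v\xi\ne0$, then $|\ip{z(s)}\xi|=|\ip v\xi|\cosh(s-s_0)$ for some $s_0$, and
\begin{equation}\label{eq:line}
\int_Z|\ip z\xi|^{-1/2-it}\,dz=C(t)\,|\ip v\xi|^{-1/2-it}.
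\end{equation}

For a vector $p=p_0e_0+p_1e_1+p_2e_2$ we have $\ip p{\xi_\theta}=-p_0+p_1\cos\theta+p_2\sin\theta$. If $\ip pp<0$, this function of $\theta$ has no zeros. If $\ip pp>0$, it has two zeros, and at each of them its derivative has absolute value $\sqrt{\ip pp}$.

Put $Q=\ip v{\xi_\theta}$ and $Q'=\ip{v'}{\xi_\theta}$. Their zeros are simple. They have no common zero, because for $\delta^2\ne1$ the line orthogonal to $v$ and $v'$ is not null. Thus $|QQ'|^{-1/2}$ is integrable. This gives the uniform absolute convergence and justifies the use of Fubini's theorem. By \eqref{eq:add} and \eqref{eq:line}, the double integral equals
\[
\frac{|C(t)|^2}{2\pi}\int_0^{2\pi}|Q'/Q|^{it}\,|QQ'|^{-1/2}\,d\theta.
\]
Substitute $y=Q'/Q$, and apply the previous paragraph to $p=v'-yv$. A value $y$ is taken twice if $1-2\delta y+y^2>0$, and is not taken if $1-2\delta y+y^2<0$. Moreover $|dy/d\theta|=(1-2\delta y+y^2)^{1/2}/|Q|$. We get
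\[
\frac{|C(t)|^2}\pi\int_\R|y|^{it-1/2}(1-2\delta y+y^2)_+^{-1/2}\,dy.
\]
Putting $y=\pm e^u$ gives the first formula.

For the second, we may take $z=e_0$ and $v=e_2$. By \eqref{eq:add} and \eqref{eq:line}, the integral equals $\pi^{-1}C(-t)\int_0^\pi(\sin\theta)^{-1/2+it}d\theta$. The substitution $\sin\theta=1/\cosh s$ turns the last integral into $C(t)$.
\end{proof}

For $|t|$ much larger than $1/\tau$, only a $\tau$-neighbourhood of the singularities of the integrand contributes to $J_t(\delta)$.

\begin{lemma}\label{lem:loc}
Let $|\delta|\neq1$, with $|\delta|>1$ if $\dd=0$, and put $\ell_\delta=\arccosh\max(1,|\delta|)$. There is a positive measure $\mu_\delta$ supported on $\{u:||u|-\ell_\delta|\le2\tau\}$ such that, uniformly in $\delta$ and $t\in\R$,
\[
J_t(\delta)=\int e^{itu}\,d\mu_\delta(u)+O_N\big(\tau^{-1}(1+\tau|t|)^{-N}\big).
\]
Its total mass $m_\delta$ satisfies $m_\delta\ll\tau^{1/2}\,\big||\delta|-1\big|^{-1/4}$, and $m_\delta=0$ if $|\delta|\le1-\tau^2$.
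\end{lemma}

\begin{proof}
Assume $\delta\ge0$ and write $\ell=\ell_\delta$. Each integral in $J_t(\delta)$ has the form $\int e^{itu}\Omega(u)\,du$. Here $\Omega$ is $\Phi_+^{-1/2}$ or $(-\Phi)_+^{-1/2}$, where $\Phi(u)=2\cosh u-2y$ and $y=\pm\delta$.

If $y\le1-\tau^2$, put $\chi=0$. Otherwise $y=\delta$, and we choose a smooth $\chi:\R\to[0,1]$ with $\chi^{(j)}\ll_j\tau^{-j}$, equal to $1$ where $||u|-\ell|\le\tau$ and to $0$ where $||u|-\ell|\ge2\tau$. We claim that on the support of $1-\chi$,
\begin{equation}\label{eq:Phi}
|\Phi'|\ll\tau^{-1}|\Phi|,\qquad\cosh u\ll\tau^{-2}|\Phi|.
\end{equation}
If $y>1$, put $u_\pm=(u\pm\ell)/2$, so that $|u_\pm|\ge\tau/2$ there. Then $\Phi=4\sinh u_+\sinh u_-$, and \eqref{eq:Phi} follows from
\[
\frac{2\Phi'}\Phi=\coth u_++\coth u_-,\qquad\frac{4\cosh u}\Phi=1+\coth u_+\coth u_-.
\]
If $y<1$, then $|u|\ge\tau$ or $1-y\ge\tau^2$. Hence $\Phi=4\sinh^2(u/2)+2(1-y)\gg\sinh^2(u/2)+\tau^2$, which again gives \eqref{eq:Phi}.

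It follows that $\Phi^{(j)}\ll\tau^{-j}|\Phi|$ on the support of $1-\chi$ for all $j\geq1$. Therefore $(1-\chi)\Omega$ is smooth, and its $N$th derivative is $O_N(\tau^{-N-1}e^{-|u|/2})$. By integration by parts, its Fourier transform is within the stated error.

Take $d\mu_\delta=\pi^{-1}\chi\Omega\,du$, using the term with $y=\delta$. The two expressions for $\Phi$ above give
\[
|\Phi(u)|\gg|\delta-1|^{1/2}\,\big||u|-\ell\big|.
\]
For $\delta>1$ this uses $\sinh^2(\ell/2)=(\delta-1)/2$, and for $\delta<1$ it uses $\Phi\ge u^2+2(1-\delta)$. Integrating $|\Phi|^{-1/2}$ over the support of $\chi$ gives the bound for $m_\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rtf}}
Apply $P$ to \eqref{eq:pre} in both variables and multiply by $\nu^\dd$. The geometric side becomes $n^{-1/2}$ times a sum over pairs $(v,v')$ from the list and over $\gamma\in R(n)/\pm1$. Put
\[
b(t)=\frac1{4\pi}\,t\tanh(\pi t)\,\big(\nu|C(t)|^2\big)^\dd,\qquad G_\nu=\int_\R h(t)b(t)\,dt.
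\]
We have $b(t)\asymp T$ for $T/2\le|t|\le3T$, and $b(t)\sim b(\nu)$ when $|t|\sim\nu$. Since $H=o(T)$ and $\int w_\pm>0$, the number $G_\nu$ is positive and of order $TH$.

\emph{Terms with $\delta(\gamma)=\pm1$.} By Lemma~\ref{lem:count}, these satisfy $\gamma Z_{v'}=Z_v$. If $\dd=0$, each such $\gamma$ contributes $G_\nu$ to the sum. If $\dd=1$, we unfold in the second variable and use \eqref{eq:K} and Lemma~\ref{lem:orb}. Each coset $\gamma U'$ then contributes $\pi^{-1}\operatorname{length}(U\backslash Z_v)\,G_\nu$. The total is thus $\kappa(n)G_\nu$, where $\kappa(n)$ is a sum of positive terms.

Take $v=v'=v_1$. The ideals counted by $r(n)$ have generators $\gamma\in\OO$ of norm $n$. These have $\delta(\gamma)=1$ and lie in distinct cosets of $U'$. Hence $\kappa(n)\ge\kappa_0r(n)$.

\emph{The other terms.} By the freeness in Lemma~\ref{lem:count}, each double coset $U\gamma U'$ unfolds to $\nu^\dd\int_{Z_v}\int_{\gamma Z_{v'}}K$. When $\dd=0$ this occurs with the bounded multiplicity $|U||U'|/4$. The integral vanishes if $|\delta(\gamma)|>\cosh\rho$. Let $\mathcal D$ be the multiset of the remaining values $|\delta(\gamma)|$, taken over all pairs $(v,v')$ and all double cosets, with these multiplicities. It does not depend on $\nu$. By \eqref{eq:K} and Lemma~\ref{lem:orb},
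\[
TH\,E_\nu(n)=\frac1{\sqrt n}\int_\R h(t)b(t)\sum_{\delta\in\mathcal D}J_t(\delta)\,dt.
\]
By \eqref{eq:delta} and Lemma~\ref{lem:count}, every $\delta\in\mathcal D$ has the form
\[
\delta=1+\frac k{2|D|n},\qquad k\in\Z\setminus\{0\},
\]
and each $k$ occurs $\lessapprox1$ times. In particular $|\mathcal D|\lessapprox n$. Lemma~\ref{lem:loc} and the decay of $h$ now give, for every $N$,
\begin{equation}\label{eq:conv}
|E_\nu(n)|\ll\frac1{\sqrt n}\int_{T/2}^{3T}\frac1H\Big|w_\pm\Big(\frac{t-\nu}H\Big)\Big|\,|\mathcal J(t)|\,dt+O_N(T^{-N}),
\end{equation}
where
\[
\mathcal J(t)=\sum_{\delta\in\mathcal D'}\int e^{itu}\,d\mu_\delta(u),\qquad\mathcal D'=\{\delta\in\mathcal D:\delta>1-\tau^2\}.
\]
By \eqref{eq:rho} and $\tau\le1/H$, the elements of $\mathcal D'$ have $1\le|k|\le k_0$ for some $k_0\lessapprox nH^{-2}$. Since $m_\delta\ll\tau^{1/2}(n/|k|)^{1/4}$, we obtain
\begin{equation}\label{eq:mass}
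\sum_{\delta\in\mathcal D'}m_\delta\lessapprox n\tau^{1/2}H^{-3/2},\qquad\sum_{\delta\in\mathcal D'}m_\delta^2\lessapprox\frac{n\tau}H.
\end{equation}
These bounds also hold if $k_0<1$, as the sums are then empty. The first of them and \eqref{eq:conv} prove \eqref{eq:E1}.

\emph{The mean square.} Majorize the indicator function of $[-3T,3T]$ by a constant multiple of the Fej\'er kernel $(\sin(t/2T)/(t/2T))^2$. The Fourier transform of this kernel is $O(T)$ and is supported in $[-1/T,1/T]\subset[-\tau,\tau]$. Expanding the square gives
\[
\frac1T\int_{T/2}^{3T}|\mathcal J(t)|^2\,dt\ll\sum_{\substack{\delta,\delta'\in\mathcal D'\\|\ell_\delta-\ell_{\delta'}|\le5\tau}}m_\delta m_{\delta'}\le\sum_{\delta\in\mathcal D'}m_\delta^2\ \#\{\delta'\in\mathcal D':|\ell_\delta-\ell_{\delta'}|\le5\tau\}.
\]
Fix $\delta$. The values $\delta'>1$ counted here lie in an interval of length $10\tau\sinh\rho\lessapprox\tau/H$. The values $\delta'<1$ lie in an interval of length $\tau^2\le\tau/H$. So the number of $\delta'$ is $\lessapprox1+n\tau/H$, and \eqref{eq:mass} gives
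\[
\frac1T\int_{T/2}^{3T}|\mathcal J(t)|^2\,dt\lessapprox\frac{n\tau}H+\Big(\frac{n\tau}H\Big)^2.
\]
The integral in \eqref{eq:conv} is a convolution with a function of bounded $L^1$ norm. Young's inequality therefore gives \eqref{eq:E2}. \qed

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm}]
Put $\beta=(1+3\eta)/2$ for part (a), and $\beta=1+\eta$ for part (b). In both cases $\frac12\le\beta\le1+\eta<2$. Let $a$ be given by Proposition~\ref{prop:res} with
\[
Y=T^{\beta-2\varepsilon},
\]
and put $\mathcal N=\sum_ma(m)^2\ge1$. The numbers $A_j=\sum_ma(m)\lambda_j(m)$ are real. By the Hecke relations, $A_j^2=\sum_{n\le Y^2}\alpha(n)\lambda_j(n)$, where
\[
\alpha(n)=\sum_{m,m'}a(m)a(m')\,\#\{d\mid(m,m'):mm'=nd^2\}\ge0.
\]
We record three properties of $\alpha$. First, \eqref{eq:l1} and the divisor bound give
\begin{equation}\label{eq:a1}
\sum_n\alpha(n)\lessapprox Y^{1/2},\qquad\sum_n\alpha(n)\sqrt n\lessapprox Y.
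\end{equation}
Second, for square-free $m,m'$ the number $mm'/d^2$ is a square only if $m=m'$. So
\begin{equation}\label{eq:a2}
\sum_{n=\square}\frac{\alpha(n)}{\sqrt n}=\sum_ma(m)^2\sum_{d\mid m}\frac dm\ll\mathcal N\log T.
\end{equation}
Third, keep only the terms with $d=(m,m')$ and apply \eqref{eq:gain}. Since $\LL(Y)\sim\sqrt{(\beta-2\varepsilon)/2}\,\LL(T^2)$, we get
\begin{equation}\label{eq:a3}
\sum_n\frac{\alpha(n)r(n)}{\sqrt n}\ge\mathcal G\mathcal N,\qquad\mathcal G=\exp\Big(\big(2\sqrt{(\beta-2\varepsilon)\log2}+o(1)\big)\LL(T^2)\Big).
\end{equation}

Now consider
\[
S_+=\sum_jh_+(t_j)A_j^2,\qquad S_-=\nu^\dd\sum_jh_-(t_j)A_j^2\,|P(\phi_j)|^2.
\]
Apply Proposition~\ref{prop:tf} to $S_+$. By \eqref{eq:a1} the total error is $\lessapprox HY^{1/2}+Y/H\lessapprox T^{1-\varepsilon}H$. Hence \eqref{eq:a2} gives
\begin{equation}\label{eq:Splus}
S_+\ll TH\mathcal N\log T.
\end{equation}

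Apply Proposition~\ref{prop:rtf} to $S_-$. The total error is $TH\mathcal E_\nu$, where $\mathcal E_\nu=\sum_n\alpha(n)E_\nu(n)$. In case (a), \eqref{eq:E1} and \eqref{eq:a1} give
\[
\mathcal E_\nu\lessapprox Y\tau^{1/2}H^{-3/2}=T^{-3\varepsilon/2+o(1)}.
\]
So for large $T$ we have $|\mathcal E_\nu|\le1$ for every $\nu\in[T,2T]$, and in particular for $\nu=T$. In case (b), \eqref{eq:E2}, \eqref{eq:a1} and the triangle inequality give
\[
\|\mathcal E\|\lessapprox(Y\tau/H)^{1/2}+Y\tau/H=T^{-\varepsilon/2+o(1)}.
\]
By Chebyshev's inequality, $|\mathcal E_\nu|\le1$ outside a set of $\nu$ of measure at most $T^{1-\varepsilon+o(1)}$. In either case, whenever $|\mathcal E_\nu|\le1$ and $T$ is large, \eqref{eq:a3} shows that $S_-$ is positive and
\begin{equation}\label{eq:Sminus}
S_-\gg TH\mathcal G\mathcal N.
\end{equation}

Let $\mathcal M$ be the maximum of $\nu^\dd|P(\phi_j)|^2$ over the $j$ with $|t_j-\nu|\le H$, and put $\mathcal M=0$ if there is no such $j$. On the real line $w_+\ge0$ and $w_-\le w_+$, and $w_-\le0$ outside $[-1,1]$. Hence for every real $t_j$,
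\[
h_-(t_j)\,\nu^\dd|P(\phi_j)|^2\le\mathcal M\,h_+(t_j).
\]
The finitely many nonreal $t_j$ contribute negligibly to $S_\pm$. Indeed, $h_\pm(t_j)$ is negligible for them, while the trivial bound $|\lambda_j(m)|\le m^{-1/2}\sum_{d\mid m}d$ gives $|A_j|\le T^{O(1)}$. Therefore
\[
S_-\le\mathcal M\,(S_++O(1))+O(1).
\]
By \eqref{eq:Splus} and \eqref{eq:Sminus}, $\mathcal M\gg\mathcal G/\log T$. In particular the window contains some $t_j$. Since $\lambda_j^{1/2}\asymp\nu$ in the window, taking square roots gives
\[
\max_{|t_j-\nu|\le H}P_j^*\ge\exp\Big(\big(\sqrt{(\beta-2\varepsilon)\log2}+o(1)\big)\LL(T^2)\Big).
\]
Given $c<\sqrt{\beta\log2}$, choose $\varepsilon$ so small that $c<\sqrt{(\beta-2\varepsilon)\log2}$. This proves (a), and it proves (b) with $c'=\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $B$ have discriminant $N$, and let $R$ be a maximal order containing a copy of the ring of integers of $F$. By the Jacquet--Langlands correspondence, the Maass newforms $f$ of level $\Gamma_0(N)$ correspond to the nonconstant members $\phi_f$ of the basis $(\phi_j)$, with the same spectral parameter $t_f$.

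We use Popa's formula \cite[Theorem 5.4.1]{Popa}, in the form stated in \cite[Remark 2.3]{Mic}. It provides a finite packet of closed geodesics, attached to subfields of $B$ isomorphic to $F$, and a constant $c_{N,F}>0$ such that for all even $f$
\[
\frac{\Lambda(\frac12,f)\,\Lambda(\frac12,f\times\chi_F)}{\Lambda(1,f,\operatorname{Ad})}=c_{N,F}\,|P_0(\phi_f)|^2.
\]
Here $\Lambda$ denotes the completed $L$-function, and $P_0$ is the sum of the periods over the packet. By Stirling's formula, the ratio of gamma factors on the left is of order $t_f^{-1}$. Also $L(1,f,\operatorname{Ad})\gg1/\log t_f$ for large $t_f$, by \cite{HL}. So for even $f$ with $t_f$ large,
\begin{equation}\label{eq:L}
L(\tfrac12,f)L(\tfrac12,f\times\chi_F)\gg\frac{t_f\,|P_0(\phi_f)|^2}{\log t_f}.
\end{equation}

Write $P_0=\sum_iP_{v_i}$. After multiplying the $v_i$ by suitable integers, which does not change $P_{v_i}$, they all have the same square. To isolate the even forms we symmetrize, as in \cite{Mic}. Let $\varsigma\in R$ have reduced norm $-1$. It induces an orientation-reversing isometry of $X$, which fixes $\phi_f$ if $f$ is even and negates it if $f$ is odd.

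Apply Theorem~\ref{thm} to the list consisting of all the $v_i$ and all the $\varsigma v_i\varsigma^{-1}$. For this list, $P(\phi_f)$ equals $2P_0(\phi_f)$ for even $f$ and $0$ for odd $f$. The form produced by the theorem is therefore even, and \eqref{eq:L} completes the proof.
\end{proof}

\end{document}
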